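\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}

\title{Relative entropy between a pair of subfactors:\\ formulae and uncomputability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a single subfactor of finite index, Pimsner and Popa expressed the Connes--St{\o}rmer relative entropy through the local indices and the relative commutant. Bakshi and Guin asked for corresponding formulae for a pair of subfactors $P,Q\subset M$.

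We settle this question for the Pimsner--Popa constant $\lambda(P,Q)$, Choda's entropy $h(P|Q)$ and the Connes--St{\o}rmer entropy $H(P|Q)$. For the first two we give closed formulae, valid for every pair of finite index subfactors. They also give $H(P|Q)$ whenever $P\cap Q$ is irreducible, whatever its index. For spin model subfactors of any order they reduce to finding the components of a finite graph. We compute $H$ exactly in order two as well. In general, however, no computable formula for $H$ exists. Using $\mathrm{MIP}^*=\mathrm{RE}$, we prove that no algorithm approximates $H(R_u|R_v)$ to within a fixed additive constant, even when $u$ is a Sylvester matrix and $v$ is obtained by multiplying its rows by roots of unity. Moreover, $H$ can strictly increase when the whole quadruple is tensored with a $II_1$ factor, so it is not determined by the standard invariant.
\end{abstract}

\noindent{\bf AMS Subject Classification No.:} 46L37, 46L55, 46L10, 03D35.

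\tableofcontents

\section{Introduction}

\subsection{Notation}
\begin{enumerate}
\item A \emph{tracial algebra} is a von Neumann algebra with a faithful normal tracial state $\tau$. Embeddings, group actions and conditional expectations $E_B$ always preserve the trace. A \emph{density} is a bounded positive element of trace one.
\item $R$ is the hyperfinite $II_1$ factor and $R^\omega$ is its ultrapower. We call a tracial algebra \emph{hyperfinite} if it embeds in $R$.
\item We put $\eta(t)=-t\log t$. For positive $x,y$ we write $S(x)=\tau\eta(x)$ and $D(x\|y)=\tau(x\log x-x\log y)$.
\item $\Delta_n$ is the diagonal subalgebra of $M_n$. Complex Hadamard matrices are normalized to be unitary, and $R_u\subset R$ is the spin model subfactor of such a matrix $u$. We write $F_2$ for the $2\times2$ Fourier matrix and $\sigma_3=\mathrm{diag}\{1,-1\}$. The matrices $F_2^{\otimes r}$ are the \emph{Sylvester matrices}.
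\item Two functions recur throughout:
\[
\psi(t)=\eta(\cos^2t)+\eta(\sin^2t),\qquad \kappa(\theta)=\max_{t\in\mathbb R}\big(\psi(t+\theta)-\psi(t)\big).
\]
\end{enumerate}

\subsection{Motivation}

The relative entropy $H(P|Q)$ of Connes and St{\o}rmer \cite{CS} makes sense for any two subalgebras of a tracial algebra. For a subfactor $Q\subset M$ of finite index, Pimsner and Popa \cite{PP} proved that $\lambda(M,Q)^{-1}=[M:Q]$, and they computed $H(M|Q)$ from the traces and local indices of the minimal projections of $Q'\cap M$. The entropy of one subfactor can thus be read from a small part of its standard invariant.

Much less is known when neither subfactor contains the other. Bakshi and Guin \cite{BG} studied pairs of spin model subfactors of orders $2$ and $4$, and raised the following problems. (We cite the arXiv version of \cite{BG} that treats both orders. These are the parts of its Open Problems 1 and 2 and its Problem 3 that do not concern angles.)
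\begin{enumerate}[]
\item \textbf{Problem 1.} Find formulae for $\lambda(P,Q)$ and $H(P|Q)$ when $P,Q\subset M$ have finite index, at least if $P\cap Q$ contains a subfactor of finite index.
\item \textbf{Problem 2.} Compute $\lambda(R_u,R_v)$, $H(R_u|R_v)$ and Choda's variant $h(R_u|R_v)$ from the Hadamard matrices $u$ and $v$.
\end{enumerate}

We recall what was known. Suppose that $P\cap Q$ is irreducible and of finite index. Bakshi \cite{B} computed $\lambda(P,Q)$ in this case and stated that $H=-\log\lambda$. As explained in \cite{BG}, that proof gives $h=-\log\lambda$, but only a lower bound for $H$. Choda \cite{Ch} studied $h$ for inner conjugate subfactors, in particular in crossed products by finite groups. For spin model subfactors coming from Fourier matrices, $h$ is computed and $H$ is estimated in \cite{BG,BGG1,BGG2}. Even in order two, the value of $H$ was known only for commuting squares. For the standard one-parameter family of order four, \cite{BG} finds $H$ when the intersection has finite index. In the remaining case the intersection was recently shown to be a factor \cite{BGK}.

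We show that these problems have a positive answer for $\lambda$ and $h$, and a negative answer for $H$. The negative answer appears in what looks like the easiest case: two inner conjugate group subfactors whose intersection has finite index.

\subsection{Statement of the main results}

\subsubsection{Formulae}

Let $P,Q\subset M$ be $II_1$ factors of finite index, and let $M_1=\langle M,e_Q\rangle$ be the basic construction. Put $T=[M:Q]E_M$ and $\Tr=\tau\circ T$ on $M_1$, so that $T(xe_Qy)=xy$ for $x,y\in M$. Define
\begin{equation}\label{defk}
\sfk=E_{P'\cap M_1}(e_Q).
\end{equation}
This is a positive element of a finite-dimensional algebra. Its support $e_{PQ}$ is the smallest projection in $P'\cap M_1$ above $e_Q$, that is, the projection onto the closed span $L^2(PQ)$ of $PQ$.

\begin{thm}\label{thmA}
For every pair of finite index subfactors $P,Q\subset M$ the following hold.
\begin{enumerate}[$(i)$]
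\item $\lambda(P,Q)^{-1}=\|T(e_{PQ})\|$. If $P'\cap M=\bbc$, this number is $\dim L^2(PQ)_Q$.
\item $h(P|Q)=\Tr\eta(\sfk)$.
\item $h(P|Q)\le H(P|Q)\le-\log\lambda(P,Q)$. All three are equal if $P'\cap M=\bbc$ and $\sfk$ is a multiple of a projection. This is the case whenever $(P\cap Q)'\cap M=\bbc$.
\end{enumerate}
\end{thm}

Given $n\times n$ complex Hadamard matrices $u$ and $v$, consider the unit vectors
\[
\xi_{ij}=\sqrt n\,(u_{ki}\overline{v_{kj}})_{k=1}^n\in\bbc^n,\qquad 1\le i,j\le n.
\]
Join $(i,j)$ to $(i',j')$ when $\langle\xi_{ij},\xi_{i'j'}\rangle\ne0$. For each connected component $c$ of this graph, put
\[
d_c=\frac{|c|}{n},\qquad t_c=\frac1n\sum_{(i,j)\in c}|(u^*v)_{ij}|^2 .
\]

\begin{thm}\label{thmB}
\begin{enumerate}[$(i)$]
\item For all $n\times n$ complex Hadamard matrices $u$ and $v$,
\[
\lambda(R_u,R_v)^{-1}=\sum_{t_c>0}d_c,\qquad h(R_u|R_v)=\sum_{t_c>0}t_c\log\frac{d_c}{t_c}.
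\]
\item If $n=2$ and $v=e^{i\theta\sigma_3}u$, then $H(R_u|R_v)=\kappa(\theta)$.
\end{enumerate}
\end{thm}

Every pair of spin model subfactors of order two has the form in $(ii)$, see \cite{BG}. Part $(i)$ also gives the value of $H(R_u|R_v)$ left open in order four (Corollary \ref{four}).

\subsubsection{Uncomputability}

Call $(u,v)$ a \emph{Sylvester pair} if $u=F_2^{\otimes r}$ and $v=wu$, where $w$ is a diagonal matrix whose diagonal entries are $2^m$-th roots of unity, for some $r$ and $m$. Such a pair is specified by finitely many integers. We shall see that $R$ is then a crossed product $R_u\rtimes\bbz_2^r$, that $R_v=wR_uw^*$, and that $R_u\cap R_v$ is a subfactor of index at most $4^r$. The following is our main theorem.

\begin{thm}\label{thmC}
\begin{enumerate}[$(i)$]
\item Fix any $C>0$. There is no algorithm which, given a Sylvester pair $(u,v)$, returns a rational number within $C$ of $H(R_u|R_v)$. An oracle for this task would decide the halting problem.
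\item There are a Sylvester pair $(u,v)$ and a separable $II_1$ factor $N$ such that, in $R\otimes N$,
\[
H(R_u\otimes N\,|\,R_v\otimes N)>H(R_u|R_v).
\]
\end{enumerate}
\end{thm}

Tensoring with $N$ changes neither the standard invariant of $R_u\cap R_v\subset R$ nor the two Jones projections in it. By $(ii)$, these data do not determine $H$. The Pimsner--Popa formula therefore has no extension to two subfactors in terms of the standard invariant, computable or not.

The source of undecidability is the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP}. It has been applied to certain entanglement-assisted capacities in \cite{Me,BMZ}. Our entropy is a constrained relative of the entangling capacity of a gate \cite{BHLS}, and Lemma \ref{weak} refines an estimate from that subject \cite{DVCLP,CLVV}. The main work is to encode an arbitrary game in one diagonal unitary, in such a way that the optimum is attained on a partition of unity.

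\subsection{Outline of the paper}

Section \ref{tools} collects definitions and tools. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{general}, \ref{spin} and \ref{sylvester} respectively. Section \ref{remarks} lists some open problems. The Appendix contains a combinatorial reduction used in Section \ref{sylvester}.

\section{The invariants and a few tools}\label{tools}

\subsection{The three invariants}

\begin{dfn}[\cite{PP,CS,Ch}]
For von Neumann subalgebras $P,Q$ of a tracial algebra $M$, put
\begin{align*}
\lambda(P,Q)&=\sup\{t\ge0: E_Q(x)\ge tx\ \text{ for all }x\in P_+\},\\
H(P|Q)&=\sup\sum_i\big(S(E_Qx_i)-S(E_Px_i)\big).
\end{align*}
The second supremum is over all finite families $x_i\in M_+$ with $\sum_ix_i=1$. Restricting it to families in $P_+$ defines $h(P|Q)$.
\end{dfn}

\subsection{Entropy inequalities}

We use the following standard facts without comment (see \cite{NS,OP}).
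\begin{itemize}
\item $S$ is concave, $S(tx)=tS(x)+\eta(t)\tau(x)$, and $S(y^*y)=S(yy^*)$.
\item $S(x+y)\le S(x)+S(y)$, with equality if $xy=0$.
\item $S(E_Bx)-S(x)=D(x\|E_Bx)\ge0$. This is at most $\tau(x)\log m$ if $x\le mE_Bx$.
\item $D$ is jointly convex and decreases under conditional expectations.
\item If $\tau(x)=\tau(y)$, then $\|x-y\|_1^2\le2\tau(x)D(x\|y)$ (Pinsker).
\item $\|x^{1/2}-y^{1/2}\|_2^2\le\|x-y\|_1$ (Powers--St{\o}rmer).
\end{itemize}
The next lemma uses the method of Alicki and Fannes \cite{AF}.

\begin{lmma}\label{dominate}
Let $B\subset A$ be tracial algebras with $z\le mE_Bz$ for all $z\in A_+$. For densities $x\in A$, $y\in B$ and $C\ge1$,
\[
S(E_Bx)-S(x)\le\tau\big((x-Cy)_+\big)\log m+1+\log(1+C).
\]
\end{lmma}
\begin{proof}
The function $d(z)=S(E_Bz)-S(z)$ is nonnegative, homogeneous and convex, and it vanishes on $B_+$. Let $r_\pm=(x-Cy)_\pm$ and $t=\tau(r_-)\le C$. Then
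\[
d(x+r_-)=d(Cy+r_+)\le d(r_+)\le\tau(r_+)\log m.
\]
Concavity of $S$ applied to $E_Bx+E_Br_-$, and subadditivity applied to $x+r_-$, give $d(x+r_-)\ge d(x)+d(r_-)-\beta$. Here $\beta=(1+t)\log(1+t)-t\log t\le1+\log(1+C)$.
\end{proof}

Let $a=(a_j)$ and $b=(b_j)$ be sequences of positive elements $a_j,b_j$ of tracial algebras $B_j$, with bounded traces. We usually omit the index $j$. Write
\[
a\approx b\ \text{ if }\ \|a-b\|_1\to0,\qquad a\perp b\ \text{ if }\ \tau(a+b)-\|a-b\|_1\to0.
\]
Equivalently, $a\perp b$ if there are projections $q$ with $\tau(a(1-q))+\tau(bq)\to0$. The relation $\perp$ is unaffected by $\approx$ and by multiplication by positive constants.

For $a\in B_+$, let $\Pi(a)$ be the projection $t\mapsto1_{(t,\infty)}(a)$ in $B\otimes L^\infty(0,\infty)$, which carries the trace $\tau\otimes dt$. The trace of $\Pi(a)$ is $\tau(a)$.

\begin{lmma}\label{perp}
For such sequences the following hold.
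\begin{enumerate}[$(i)$]
\item If $a\perp b$ and $a\perp c$, then $a\perp b+c$.
\item If $S(a)+S(b)-S(a+b)\to0$, then $a\perp b$.
\item If $a\approx b$, then $\|\Pi(a)-\Pi(b)\|_2\to0$.
\item If $a\perp b$, then $\|\Pi(a)\Pi(b)\|_2\to0$ and $\|\Pi(a+b)-\Pi(a)-\Pi(b)\|_2\to0$.
\end{enumerate}
\end{lmma}
\begin{proof}
$(i)$ Along any free ultrafilter, the sequences define positive functionals on the $C^*$-algebra $\prod_jB_j$. The relation $\perp$ along that ultrafilter says that $\|\varphi-\varphi'\|=\|\varphi\|+\|\varphi'\|$, that is, the supports in the bidual are orthogonal. This property passes to sums.

$(ii)$ Let $y$ be the row $(a^{1/2}\ \ b^{1/2})$, and use the unnormalized trace on $2\times2$ matrices. Then $S(a)+S(b)-S(a+b)=D(y^*y\|a\oplus b)$. Pinsker's inequality gives $\tau(a^{1/2}b^{1/2})\to0$, and the Powers--St{\o}rmer inequality gives $a\perp b$.

$(iii)$ Combine the Powers--St{\o}rmer inequality with Connes' inequality \cite[Lemma 1.2.6]{Co},
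\[
\|\Pi(a)-\Pi(b)\|_2^2\le\|a^{1/2}-b^{1/2}\|_2\,\|a^{1/2}+b^{1/2}\|_2.
\]

$(iv)$ With $q$ as above, $a\approx qaq$ and $b\approx(1-q)b(1-q)$. Both norms vanish for elements with product zero, so $(iii)$ applies.
\end{proof}

\subsection{Some known theorems}

\begin{thm}[Popa \cite{Po1,Po2}]\label{paving}
Let $N\subset M$ be $II_1$ factors of finite index, $x\in M$ and $\eps>0$. There are finitely many projections $p_i\in N$ with sum $1$ such that $\|\sum_ip_ixp_i-E_{N'\cap M}(x)\|\le\eps$.
\end{thm}

Note that $\sum_ip_ixp_i$ is an average of finitely many conjugates of $x$ by unitaries of $N$.

\begin{thm}[Hein\"avaara \cite{He}]\label{planes}
For complex matrices $A,B$ of the same size and $p>0$, the real span of $A$ and $B$ with the Schatten $p$-norm is linearly isometric to a subspace of a real $L^p$ space.
\end{thm}

A \emph{constraint system} is a finite set $V$, partitioned into nonempty blocks $V_y$, together with a set of \emph{conflicts}. A conflict is a pair of elements of different blocks. A \emph{solution} in a tracial algebra is a family of projections $(f_v)_{v\in V}$ such that $\sum_{v\in V_y}f_v=1$ for every block and $f_vf_{v'}=0$ for every conflict $\{v,v'\}$.

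\begin{thm}[\cite{MIP}]\label{mip}
\begin{enumerate}[$(i)$]
\item From a Turing machine one can compute a constraint system with the following property. If the machine halts, there is a finite-dimensional solution. If it does not halt, there is no solution in $R^\omega$.
\item Some constraint system has a solution in a separable $II_1$ factor but none in $R^\omega$.
\end{enumerate}
\end{thm}

This is the usual tracial form of \cite[Theorem 12.7]{MIP}. That theorem produces a game which has a perfect finite-dimensional projective consistent strategy if the machine halts, and has quantum value at most $1/2$ otherwise. Take as blocks the answer sets of the questions of the two players, and as conflicts the losing answers to pairs of questions that can be asked. Consistency makes the state tracial, and a solution in $R^\omega$ would give quantum value $1$. Part $(ii)$ follows from $(i)$ in the usual way (see \cite{Go}): the systems with no tracial solution at all are recursively enumerable, whereas the non-halting machines are not.

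\section{Pair of finite index subfactors}\label{general}

We begin with the upper bound missing from \cite{B}. It needs no hypothesis.

\begin{ppsn}\label{upper}
For von Neumann subalgebras $P,Q$ of a tracial algebra, $H(P|Q)\le-\log\lambda(P,Q)$.
\end{ppsn}
\begin{proof}
Assume $\lambda=\lambda(P,Q)>0$. Let $x$ be positive and invertible, and put $x'=E_Px$. We have $D(E_Qx\|E_Qx')\ge0$ and $E_Qx'\ge\lambda x'$. Since the logarithm is operator monotone,
\[
S(E_Qx)\le-\tau(x\log E_Qx')\le-\tau\big(x\log(\lambda x')\big)=S(E_Px)-\tau(x)\log\lambda .
\]
By continuity, the inequality between the outer terms holds for all $x\ge0$. Now sum over a partition of unity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
For $x\in P_+$ put $\tilde x=x^{1/2}e_Qx^{1/2}$. With $y=x^{1/2}e_Q$ we have $yy^*=\tilde x$ and $y^*y=E_Q(x)e_Q$. Hence, for $\phi_\eps(t)=t/(t+\eps)$,
\begin{equation}\label{flip}
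T\phi_\eps(\tilde x)=x^{1/2}(E_Qx+\eps)^{-1}x^{1/2},\qquad \Tr\eta(\tilde x)=S(E_Qx).
\end{equation}
By Theorem \ref{paving} for $P\subset M_1$, the element $\sfk$ is a norm limit of orthogonal sums $\sum_i\tilde p_i$, where $(p_i)$ is a partition of unity by projections of $P$.

\smallskip\noindent\textbf{Step 1: The constant $\lambda$.}
The support of $\tilde x$ lies under $e_{PQ}$, so $T\phi_\eps(\tilde x)\le\|T(e_{PQ})\|$. By \eqref{flip}, this means $x\le\|T(e_{PQ})\|(E_Qx+\eps)$. Thus $\lambda^{-1}\le\|T(e_{PQ})\|$, where $\lambda=\lambda(P,Q)$.

Conversely, \eqref{flip} gives $T\phi_\eps(\tilde p)\le\lambda^{-1}p$ for every projection $p\in P$. Hence $T\phi_\eps(\sum_i\tilde p_i)\le\lambda^{-1}$, and in the limit $T\phi_\eps(\sfk)\le\lambda^{-1}$. Letting $\eps\to0$ gives $T(e_{PQ})\le\lambda^{-1}$. Finally, $T(e_{PQ})$ lies in $P'\cap M$ and has trace $\Tr(e_{PQ})=\dim L^2(PQ)_Q$. This proves $(i)$.

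\smallskip\noindent\textbf{Step 2: The entropy $h$.}
By \eqref{flip}, $h(P|Q)\ge\sum_iS(E_Qp_i)=\Tr\eta(\sum_i\tilde p_i)$. Therefore $h(P|Q)\ge\Tr\eta(\sfk)$.

Now let $(x_i)$ be any partition of unity by nonzero elements of $P_+$. Put $t_i=\tau(x_i)$ and $k_i=E_{P'\cap M_1}(\tilde x_i)$. For $c\in P'\cap M_1$ we have $\Tr(\tilde x_ic)=\Tr(e_Qx_ic)$, so $\sum_ik_i=\sfk$. For $a\in P$ we have $\Tr(\tilde x_ia)=\tau(x_ia)$. The elements $x_i$ and $k_i$ commute, and $\Tr(x_ik_i/t_i)=t_i=\Tr(\tilde x_i)$ because $P$ is a factor. Positivity of $D(\tilde x_i\|x_ik_i/t_i)$ therefore reads
\[
\Tr\eta(\tilde x_i)\le S(x_i)+t_i\Tr\eta(k_i/t_i).
\]
By \eqref{flip} and concavity, $\sum_i\big(S(E_Qx_i)-S(x_i)\big)\le\Tr\eta(\sfk)$. This proves $(ii)$.

\smallskip\noindent\textbf{Step 3: The case of equality.}
The inequalities in $(iii)$ follow from the definitions and Proposition \ref{upper}. Since $\Tr\sfk=1$, we have $\Tr\eta(\sfk)=\log\Tr(e_{PQ})$ when $\sfk$ is a multiple of a projection. Together with $(i)$ this gives the equality.

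Suppose that $(P\cap Q)'\cap M=\bbc$. Then $\sfk e_Q=me_Q$, where $m=T(\sfk e_Q)\in M$. As $\sfk e_Q$ commutes with $P\cap Q$, the element $m$ is a scalar. Applying $E_{P'\cap M_1}$ gives $\sfk^2=m\sfk$.
\end{proof}

\section{Pair of spin model subfactors}\label{spin}

Let $A_0=\Delta_n\subset A_1=M_n\subset A_2\subset\cdots$ be the Jones tower, which generates $R$. Put $B^u_0=\bbc$ and $B^u_1=u\Delta_nu^*$, and let $B^u_k$ be generated by $B^u_1$ and the Jones projections in $A_k$. These algebras form non-degenerate commuting squares with the $A_k$. They generate the irreducible subfactor $R_u$ of index $n$, and $R=\operatorname{span}R_u\Delta_n$ (see \cite{JS}). The Jones projections commute with $\Delta_n$, so
\begin{equation}\label{conj}
R_{wu}=wR_uw^*\qquad\text{for every unitary }w\in\Delta_n .
\end{equation}

\subsection{Hadamard matrices of arbitrary order}

For $u=v$, the description of the relative commutant below is due to Jones \cite{Jo,JS}.

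\begin{proof}[\bf Proof of Theorem \ref{thmB}$(i)$]
Let $e=e_{R_v}$ and $\mathcal D_k=\langle A_k,e\rangle$. By non-degeneracy, $\mathcal D_k$ is the basic construction of $B^v_k\subset A_k$, and $(\mathcal D_k)$ is a Jones tower with the same Jones projections as $(A_k)$. Thus $R_u\subset\langle R,e\rangle$ is obtained by iterating the non-degenerate commuting square
\[
\begin{matrix}\mathcal D_0&\subset&\mathcal D_1\\ \cup&&\cup\\ \bbc&\subset&B^u_1\,.\end{matrix}
\]
Ocneanu compactness \cite{JS} gives $R_u'\cap\langle R,e\rangle=(B^u_1)'\cap\mathcal D_0$.

Identify $\mathcal D_0$ with the operators on $L^2(\Delta_n)=\bbc^n$. Then $\Tr$ is the usual trace, and $e$ is the projection onto the constant vectors. An element $X\in\mathcal D_0$ acts on $L^2(M_n)$ by $db\mapsto X(d)b$, for $d\in\Delta_n$ and $b\in B^v_1$. Identify $L^2(M_n)$ with $(\bbc^n)^{\oplus n}$ by $a\mapsto(av_j)_j$, where $v_j$ is the $j$-th column of $v$. On the $j$-th summand, $M_n$ acts in the standard way and $X$ acts as $V_jXV_j^*$, where $V_j=\sqrt n\,\mathrm{diag}(v_j)$. So $X$ commutes with $B^u_1$ if and only if every $\xi_{ij}=V_j^*u_i$ is an eigenvector of $X$.

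For each $j$, the vectors $(\xi_{ij})_i$ form an orthonormal basis. Such an $X$ is therefore normal, and its eigenvalue is constant on each component $c$. It follows that the relative commutant is spanned by the mutually orthogonal projections $q_c$ onto $\operatorname{span}\{\xi_{ij}:(i,j)\in c\}$. For each fixed $j$, the $\xi_{ij}$ with $(i,j)\in c$ form an orthonormal basis of the range of $q_c$. Averaging over $j$ gives $\Tr(q_c)=d_c$ and $\Tr(eq_c)=t_c$. Hence $\sfk=\sum_c(t_c/d_c)q_c$, and Theorem \ref{thmA} applies.
\end{proof}

In particular, $H(R_u|R_v)=\log n$ whenever the graph is connected. The next corollary answers the first question in \cite[Open Problem 6$(iv)$]{BG}.

\begin{crlre}\label{four}
For $|a|=1$, let $u(a)$ be the Hadamard matrix whose columns are proportional to $(1,1,1,1)$, $(1,ia,-1,-ia)$, $(1,-1,1,-1)$ and $(1,-ia,-1,ia)$. If $b\ne\pm a$, then
\[
H(R_{u(a)}|R_{u(b)})=h(R_{u(a)}|R_{u(b)})=\log2 .
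\]
\end{crlre}
\begin{proof}
For $i\equiv j\pmod 2$, the vector $\xi_{ij}$ is proportional to $(1,z,1,z)$, where $z$ runs through $\pm1,\pm a\bar b$. The other $\xi_{ij}$ have the form $(1,z,-1,-z)$ up to a scalar. So the eight pairs with $i\equiv j$ form one component, with $d_c=2$ and $t_c=1$. Apply Theorem \ref{thmA}$(iii)$.
\end{proof}

\subsection{Hadamard matrices of order two}

The function $\kappa$ is known from the entangling capacity of two-qubit gates without ancillas \cite{LHL}. We have to show that the higher floors of the tower contribute nothing more.

\begin{proof}[\bf Proof of Theorem \ref{thmB}$(ii)$]
The unitary $U=\sigma_3$ exchanges the two minimal projections $p$ and $1-p$ of $B^u_1$. The partition of unity formed by $e^{-itU}pe^{itU}$ and its complement gives $H(R_u|R_v)\ge\psi(t+\theta)-\psi(t)$. Hence $H(R_u|R_v)\ge\kappa(\theta)$.

For $x\in R_+$ put $x_t=E_{R_u}(e^{-itU}xe^{itU})$. By \eqref{conj}, it remains to prove that
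\begin{equation}\label{twobound}
S(x_\theta)-S(x_0)\le\kappa(\theta)\tau(x).
\end{equation}
By Kaplansky's theorem we may assume $x\in A_k$ with $k$ even, so that $B^u_k$ is a full matrix algebra. Write $e^{-itU}x^{1/2}=a_t+b_tU$ with $a_t,b_t\in B^u_k$, and let $y_t$ be the row $(a_t\ \ b_t)$. Then $x_t=y_ty_t^*$ and $y_t=y_0\cos t+y_{\pi/2}\sin t$.

Fix $1<q<2$ and let $N_q(t)=\tau(x_t^{q/2})$. By Theorem \ref{planes} and polar coordinates, $N_q(t)$ is the integral of $|\cos(t+\phi)|^q$ against a finite positive measure in $\phi$. Also $N_q(t+\pi/2)=N_q(t)$, because $x_{t+\pi/2}=Ux_tU$. Averaging the two expressions, we obtain a positive measure $\nu$ with
\[
N_q(t)=\int g_q(t+\phi)\,d\nu(\phi),\qquad g_q=|\cos|^q+|\sin|^q\ge1 .
\]
The mass of $\nu$ is at most $N_q(0)$, so
\[
N_q(\theta)-N_q(0)\le N_q(0)\max_\phi\big(g_q(\phi+\theta)-g_q(\phi)\big).
\]
Divide by $1-q/2$ and let $q\uparrow2$. Since $(s^{q/2}-s)/(1-q/2)\to\eta(s)$ uniformly for bounded $s\ge0$, we obtain \eqref{twobound}.
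\end{proof}

\section{Subfactors arising from Sylvester matrices}\label{sylvester}

All groups in this section are finite powers of $\bbz_2$, written additively. The plan is as follows. We first express $H(R_u|R_{wu})$ as a maximal gain of entropy. A constraint system is then replaced by a translation invariant problem, which has two kinds of conditions. Certain translates of a positive element must be orthogonal, and its average over a subgroup must be invariant. We construct $w$ so that the main term of the gain tests orthogonality. A correction of small order $\theta$ tests a weak form of invariance. Passing to powers of the problem makes this weak form sufficient.

\subsection{Relative entropy as a gain of entropy}

A \emph{$\Gamma$-algebra} is a tracial algebra $B$ with an action $\alpha$ of the group $\Gamma$. The canonical unitaries $U_g$ of $B\rtimes\Gamma$ span $L(\Gamma)$. For a subgroup $K$, put $\cT_K=|K|^{-1}\sum_{k\in K}\operatorname{Ad}U_k$. This map commutes with $E=E_B$. For a positive $\rho\in B\rtimes\Gamma$ and a unitary $w\in L(\Gamma)$, define
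\[
\Sigma(\rho)=S(E\rho),\qquad \cG_w(\rho)=\Sigma(w^*\rho w)-\Sigma(\rho).
\]
Then $\Sigma(U_g\rho U_g)=\Sigma(\rho)$, the gain $\cG_w$ is positively homogeneous, and $|\cG_w(\rho)|\le\tau(\rho)\log|\Gamma|$. Call a density $\rho$ \emph{flat} if $\tau(U_g\rho)=0$ for all $g\ne0$. Let
\[
\cH(w)=\sup\{\cG_w(\rho):\ B\text{ a hyperfinite $\Gamma$-algebra},\ \rho\in B\rtimes\Gamma\text{ a flat density}\}.
\]

Let $\Gamma=\bbz_2^r$ and $u=F_2^{\otimes r}$. Identify $L(\Gamma)$ with $\Delta_{2^r}$ by $U_g=\sigma_3^{g_1}\otimes\cdots\otimes\sigma_3^{g_r}$. The $U_g$ permute the minimal projections of $B^u_1$ simply transitively. Hence they normalize $R_u$, and $E_{R_u}(U_g)=0$ for $g\ne0$ by the commuting square condition. So $R=R_u\rtimes\Gamma$, and the action is outer because $R_u$ is irreducible. By \eqref{conj}, $R_u\cap R_{wu}$ is intermediate for the irreducible inclusion $R_u^\Gamma\subset R_u$. It is thus a subfactor of $R$ of index at most $4^r$.

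\begin{ppsn}\label{gain}
Let $w\in L(\Gamma)$ and $w'\in L(\Gamma')$ be unitaries.
\begin{enumerate}[$(i)$]
\item Let $N$ be a finite factor and $B$ a $\Gamma$-algebra that embeds in $R\otimes N$. For every flat density $\rho\in B\rtimes\Gamma$, we have $H(R_u\otimes N|R_{wu}\otimes N)\ge\cG_w(\rho)$.
\item $H(R_u|R_{wu})=\cH(w)$.
\item $\cH(w\otimes w')=\cH(w)+\cH(w')$.
\end{enumerate}
\end{ppsn}
\begin{proof}
$(i)$ Put $P=R_u\otimes N$ and $M=R\otimes N=P\rtimes\Gamma$. Let $p$ be a minimal projection of $B^u_1$, and choose an embedding $\iota:B\to pPp\cong R\otimes N$. The map $b\mapsto\sum_gU_g\,\iota(\alpha_gb)\,U_g$ is an equivariant embedding of $B$ in $P$. We may therefore assume that $\rho\in M$.

The action is outer, so $(P^\Gamma)'\cap M=L(\Gamma)$. Flatness says that $E_{L(\Gamma)}\rho=1$. By Theorem \ref{paving}, there are unitaries $v_1,\dots,v_m\in P^\Gamma$ with $\frac1m\sum_iv_i\rho v_i^*\le1+\eps$. Put
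\[
x_i=\frac{v_i\rho v_i^*}{m(1+\eps)}\quad(1\le i\le m),\qquad x_0=1-\sum_{i=1}^mx_i .
\]
Then $x_0\ge0$ and $\tau(x_0)\le\eps$. The $v_i$ lie in $P$ and commute with $w$, so
\[
H(P|wPw^*)\ge\sum_{i=0}^m\cG_w(x_i)\ge\frac{\cG_w(\rho)}{1+\eps}-\eps\log|\Gamma| .
\]

$(ii)$ One inequality is $(i)$ with $N=\bbc$. Conversely, a partition of unity $x_1,\dots,x_m$ in $R$ gives the flat density $\rho=(mx_i)_i$ in $(\bbc^m\otimes R_u)\rtimes\Gamma$, and $\cG_w(\rho)=\sum_i\cG_w(x_i)$.

$(iii)$ Tensor products of flat densities give the inequality $\ge$. Conversely, let $\rho\in B\rtimes(\Gamma\oplus\Gamma')$ be flat. Then
\[
\cG_{w\otimes w'}(\rho)=\cG_w(E_{B\rtimes\Gamma}\,\rho)+\cG_{w'}\big(E_{B\rtimes\Gamma'}(w^*\rho w)\big),
\]
and both densities on the right are flat.
\end{proof}

\subsection{Two estimates and their cases of equality}

For a subgroup $K\subset\Gamma$ and a character $\chi\in\widehat K$, let $p_\chi=|K|^{-1}\sum_{k\in K}\chi(k)U_k$.

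\begin{lmma}\label{branch}
Let $\rho\in B\rtimes\Gamma$ be positive and $\rho^\chi=p_\chi\rho p_\chi$. Then
\begin{equation}\label{brancheq}
\Sigma(\rho)\le\sum_{\chi\in\widehat K}\Sigma(\rho^\chi)\le\Sigma(\rho)+2\tau(\rho)\log|K| .
\end{equation}
Suppose that the gap in the second inequality tends to zero along a sequence $\rho$ with bounded traces. Then $E\rho^\chi\approx|K|^{-1}\cT_KE\rho$ for every $\chi$. If $K=\{0,s\}$ with $s\ne0$, then also $E\rho\perp\alpha_sE\rho$.
\end{lmma}
\begin{proof}
Put $a=E\rho$ and $\bar a=\cT_Ka=\sum_\chi E\rho^\chi$. The first inequality is $S(a)\le S(\bar a)\le\sum_\chi S(E\rho^\chi)$. The gap in the second equals
\[
\Big(\sum_{k\in K}S\big(\alpha_ka/|K|\big)-S(\bar a)\Big)+\sum_\chi D\big(E\rho^\chi\,\big\|\,\bar a/|K|\big).
\]
The first term is nonnegative by subadditivity. The second is a relative entropy of two elements of equal trace in a direct sum, so it is nonnegative too. Apply Pinsker's inequality to the second term and Lemma \ref{perp}$(ii)$ to the first.
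\end{proof}

Let $f(x)=2\sqrt x\log x/(1+x)$ and $\gamma=\max_{x>0}|f(x)|$. We have $\psi'(t)=f(\cot^2t)$ on $(0,\pi/2)$ and $f(1/x)=-f(x)$. Hence
\begin{equation}\label{slope}
\kappa(\theta)/\theta\to\gamma\qquad\text{as }\theta\downarrow0 .
\end{equation}
The constant $\gamma$ is the optimal entangling rate of the Ising interaction, and part $(i)$ of the next lemma is essentially the bound of \cite{DVCLP,CLVV}. What we need is its case of equality.

\begin{lmma}\label{weak}
There is an absolute constant $C_0$ such that the following hold for every $g\in\Gamma$.
\begin{enumerate}[$(i)$]
\item $\cG_{\exp(i\theta U_g)}(\rho)\le\gamma\theta\,\tau(\rho)$ for all positive $\rho$ and $\theta>0$.
\item Let $\theta_j\downarrow0$, and let $\rho_j$ be densities with $\cG_{\exp(i\theta_jU_g)}(\rho_j)/\theta_j\to\gamma$. Then for every $C\ge1$,
\[
\limsup_j\ \tau\big((E\rho_j-C\alpha_gE\rho_j)_+\big)\le C_0/C .
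\]
\end{enumerate}
\end{lmma}
\begin{proof}
By norm continuity and homogeneity, it suffices to treat invertible densities. Write $U=U_g$, $\rho_t=e^{-itU}\rho e^{itU}$, $a=E\rho$ and $a'=\alpha_ga$. Then
\[
r(\rho):=\frac{d}{dt}\Sigma(\rho_t)\Big|_{t=0}=i\tau([U,\rho]\log a)=i\tau\big(E(U\rho)(\log a-\log a')\big).
\]
The matrix $\left[\begin{smallmatrix}a&E(\rho U)\\E(U\rho)&a'\end{smallmatrix}\right]$ is positive, so $E(U\rho)=a'^{1/2}ca^{1/2}$ for a contraction $c\in B$.

On $L^2(B)$, let $L$ be left multiplication by $a$ and $L'$ right multiplication by $a'$. Put $A=(L+L')/2$ and $X=LL'^{-1}$. These operators commute, and
\[
r(\rho)=i\big\langle f(X)A^{1/2}1,\ A^{1/2}c^*\big\rangle,\qquad\|A^{1/2}1\|_2=1,\qquad\|A^{1/2}c^*\|_2\le1 .
\]
Let $\nu$ be the spectral measure of $X$ at $A^{1/2}1$. Then $r(\rho)^2\le\int f^2\,d\nu\le\gamma^2$. Integrating along $\rho_t$ proves $(i)$.

Fix $x_0$ such that $|f|\le\gamma/2$ on $[x_0,\infty)$. The same estimate gives
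\[
\nu([x_0,\infty))\le\tfrac43\big(1-r(\rho)^2/\gamma^2\big).
\]
Next we argue as Nussbaum and Szko{\l}a do in \cite{NuS}. Let $q$ be the support of $(a-Ca')_+$. Minimizing the quadratic form below over all vectors in place of $q$, we get
\[
1-\tau\big((a-Ca')_+\big)=\langle L(1-q),1-q\rangle+C\langle L'q,q\rangle\ge\Big\langle\frac{CLL'}{L+CL'}1,1\Big\rangle .
\]
Since $\langle L1,1\rangle=1$, it follows that
\begin{equation}\label{hockey}
\tau\big((a-Ca')_+\big)\le\int\frac{2x^2\,d\nu(x)}{(1+x)(x+C)}\le\frac{2x_0}{C}+\frac83\Big(1-\frac{r(\rho)^2}{\gamma^2}\Big).
\end{equation}
In the situation of $(ii)$, the mean value theorem gives $t_j\in[0,\theta_j]$ with $r((\rho_j)_{t_j})\to\gamma$. As $\|(\rho_j)_{t_j}-\rho_j\|_1\le2\theta_j$, the claim follows from \eqref{hockey}, with $C_0=2x_0$.
\end{proof}

\subsection{Patterns and tilings}

\begin{dfn}
A \emph{pattern} is a triple $\cP=(G,K,\cF)$, where $K$ is a subgroup of $G$ and $K\setminus\{0\}\subset\cF\subset G\setminus\{0\}$. A \emph{tiling} of $\cP$ in a tracial algebra is a family of projections $(e_g)_{g\in G}$ such that
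\[
\sum_{k\in K}e_{g+k}=1\ \text{ for all }g,\qquad e_ge_{g'}=0\ \text{ whenever }g+g'\in\cF .
\]
\end{dfn}

\begin{ppsn}\label{cayley}
From a constraint system one can compute a pattern such that, for every tracial algebra $N$, the system has a solution in $N$ if and only if the pattern has a tiling in $N$.
\end{ppsn}

The proof is in the Appendix. We now measure the absence of tilings by an entropy. For a density $a$ in a $G$-algebra, put
\[
I_\cP(a)=S(\cT_Ga)-S(\cT_Ka)=D(\cT_Ka\|\cT_Ga).
\]
A sequence $a$ of densities in hyperfinite $G$-algebras is \emph{$\cP$-admissible} if $a\perp\alpha_sa$ for every $s\in\cF$.

Let $\cP^n=(G^n,K^n,\cF_n)$, where $\cF_n$ consists of the elements having at least one coordinate in $\cF$. If $(e_g)$ is a tiling of $\cP$ in $N$, then $(e_{g_1}\otimes\cdots\otimes e_{g_n})$ is a tiling of $\cP^n$ in $N^{\otimes n}$.

\begin{lmma}\label{gap}
Suppose that $\cP$ has no tiling in $R^\omega$. There is $\delta>0$ such that $\liminf I_{\cP^n}(a)\ge n\delta$ for every $n$ and every $\cP^n$-admissible sequence $a$.
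\end{lmma}
\begin{proof}
First let $n=1$. If no $\delta$ works, a diagonal argument gives an admissible sequence with $I_\cP(a)\to0$. Put $a_g=\alpha_ga/|K|$ and $\bar a=\cT_Ga$. Pinsker's inequality gives $\sum_{k\in K}a_{g+k}\approx\bar a$ for every $g$. Also $a_g\perp a_{g'}$ when $g+g'\in\cF$. By Lemma \ref{perp},
\[
\Big\|\Pi(\bar a)-\sum_{k\in K}\Pi(a_{g+k})\Big\|_2\to0,\qquad\|\Pi(a_g)\Pi(a_{g'})\|_2\to0\quad(g+g'\in\cF).
\]
In particular $\|\Pi(\bar a)\Pi(a_g)-\Pi(a_g)\|_2\to0$. The projection $\Pi(\bar a)$ has trace one, and its corner is a hyperfinite tracial algebra. The compressions of the $\Pi(a_g)$ to these corners therefore define a tiling in $R^\omega$, a contradiction.

Now let $a$ be $\cP^n$-admissible. Let $a^{(i)}$ be its average over the subgroup $\{g\in G^n:g_i=0\}$. By Lemma \ref{perp}$(i)$, the sequence $a^{(i)}$ is $\cP$-admissible for the action of the $i$-th copy of $G$. Put $G_i=G^i\times K^{n-i}$. Since $D$ decreases under averaging,
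\[
I_{\cP^n}(a)=\sum_{i=1}^nD(\cT_{G_{i-1}}a\|\cT_{G_i}a)\ge\sum_{i=1}^nI_\cP(a^{(i)}).
\]
The case $n=1$ finishes the proof.
\end{proof}

\subsection{The Hadamard matrix associated with a pattern}

Fix a pattern $\cP=(G,K,\cF)$. Let $G^+=G\oplus\{0,\sigma\}$, and let $Z$ be the dual group of $G^+$. The minimal projections $p_z$ of $L(Z)$ are indexed by $z\in G^+$. Put
\[
K_z=\begin{cases}\{0,z\}&\text{if }z\in\cF,\\ K&\text{if }z\in\sigma+G,\\ \{0\}&\text{otherwise.}\end{cases}
\]
A \emph{label} is a pair $\ell=(z,\chi)$ with $z\in G^+$ and $\chi\in\widehat{K_z}$. It is \emph{active} if $z\in\sigma+G$ and $\chi$ is trivial. Let $\Lambda$ be the $\bbz_2$-vector space with the labels as a basis, and let
\[
\Gamma=G^+\oplus Z\oplus\Lambda .
\]
The projections $p_\ell=p_zp_\chi\in L(\Gamma)$ add up to $1$. The trace of $p_\ell$ is $1/m_\ell$, where $m_\ell=|Z||K_z|$. The active ones have total trace $1/(2|K|)$. For $\theta>0$, define
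\begin{equation}\label{gate}
w_{\cP,\theta}=\sum_{\ell\text{ not active}}p_\ell U_\ell+\sum_{\ell=(z,1)\text{ active}}p_\ell U_\ell\exp(i\theta U_z).
\end{equation}
Here $U_\ell\in L(\Lambda)$ and $U_z\in L(G^+)$. This is a diagonal unitary with entries among $\pm1,\pm e^{\pm i\theta}$. Finally, put
\[
c_0=\sum_\ell\frac{2\log m_\ell}{m_\ell}=2\log|Z|+\frac2{|Z|}\sum_{z\in G^+}\log|K_z|,\qquad c_{\cP,\theta}=c_0+\frac{\kappa(\theta)}{2|K|}.
\]

\begin{ppsn}\label{complete}
Suppose that $\cP$ has a tiling in $N$, and let $w=w_{\cP,\theta}$. There is a $\Gamma$-algebra $B$, which is the tensor product of $N$ with a finite-dimensional algebra, and a flat density $\rho\in B\rtimes\Gamma$ with $\cG_w(\rho)=c_{\cP,\theta}$.
\end{ppsn}
\begin{proof}
\textbf{Step 1: Densities from vectors.} In any $\Gamma$-algebra $B$, let $L(\Gamma)$ act on $B$ by $U_g\cdot\xi=\alpha_g\xi$. For $\xi\in B$ put $\rho_\xi=\xi\big(\sum_{g\in\Gamma}U_g\big)\xi^*\ge0$. Then
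\[
E\rho_\xi=\xi\xi^*,\qquad w^*\rho_\xi w=\rho_{w^*\cdot\xi},\qquad\tau(U_g\rho_\xi)=\langle\alpha_g\xi,\xi\rangle .
\]

\noindent\textbf{Step 2: The vector.} Let $Z_0$ be the set of $x\in Z$ that are trivial on $K$ and on $\sigma$. For $x\in Z_0$ let
\[
B_x=\big(\ell^\infty(G)\otimes N\big)\otimes\ell^\infty(Z)\otimes\bbc^2\otimes\ell^\infty(\Lambda),
\]
with uniform traces. Each of $G$, $Z$ and $\Lambda$ acts by translation on its own factor. The element $\sigma$ flips $\bbc^2$ and translates $\ell^\infty(Z)$ by $x$.

Let $(e_g)$ be the tiling, and let $e^x\in\ell^\infty(G)\otimes N$ be the partial isometry $g\mapsto x(g)e_g$. Put $\zeta_t=\sqrt2(\cos t,-i\sin t)\in\bbc^2$, and choose $t$ with $\psi(t+\theta)-\psi(t)=\kappa(\theta)$. Writing $\delta_\bullet$ for point masses of $L^2$-norm one, define
\[
\xi'_x=\frac{e^x}{\|e^x\|_2}\otimes\delta_0,\qquad\xi_x=\xi'_x\otimes\zeta_t\otimes\delta_0 .
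\]
Let $B=\bigoplus_{x\in Z_0}B_x$ with equal weights, $\xi=(\xi_x)_x$ and $\rho=\rho_\xi$.

\smallskip\noindent\textbf{Step 3: Flatness.} Suppose that $\langle\alpha_g\xi,\xi\rangle\ne0$ for some $g\in\Gamma$. The vector $\zeta_t$ is orthogonal to its flip, so $g$ has no $\sigma$-component. The two point masses then force $g\in G$. Now $\langle\alpha_g\xi_x,\xi_x\rangle$ is $x(g)$ times a number independent of $x$, so averaging over $Z_0$ forces $g\in K$. The $K$-translates of $e^x$ have orthogonal supports, so $g=0$.

\smallskip\noindent\textbf{Step 4: The gain.} Fix $x$. The unit vector $\xi'_x$ is a multiple of a partial isometry. Let $s_0$ be the trace of its support, so that $S(\xi'_x\xi_x'^*)=\log s_0$. Let $\ell=(z,\chi)$. The vector $p_z\cdot\delta_0$ is a multiple of the character $z$ of $Z$, and the $K_z$-translates of $e^x$ have orthogonal supports. Hence $\xi'_\ell=p_\ell\cdot\xi'_x$ is a multiple of a partial isometry, with $\|\xi'_\ell\|_2^2=1/m_\ell$ and support of trace $m_\ell s_0$. Therefore
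\begin{equation}\label{mainterm}
\sum_\ell S(\xi'_\ell\xi_\ell'^*)=\sum_\ell\frac{\log(m_\ell^2s_0)}{m_\ell}=c_0+\log s_0 .
\end{equation}

Let $\ell$ be active, with $z=\sigma+g$. Since $\sum_{k\in K}e_{g'+k}=1$ for all $g'$, the vector $\xi'_\ell$ is a multiple of the product of characters $x|_G\otimes1_N\otimes z$. Translation by $g$ multiplies it by $x(g)$, and translation by $x$ multiplies it by $x(z)=x(g)$. These signs cancel. So $U_z$ acts on $\xi'_\ell\otimes\bbc^2$ as the flip, and $\exp(-i\theta U_z)$ sends $\xi'_\ell\otimes\zeta_t$ to $\xi'_\ell\otimes\zeta_{t+\theta}$. Consequently
\[
w^*\cdot\xi_x=\sum_{\ell\text{ not active}}\xi'_\ell\otimes\zeta_t\otimes\delta_\ell+\sum_{\ell\text{ active}}\xi'_\ell\otimes\zeta_{t+\theta}\otimes\delta_\ell .
\]
The summands have disjoint central supports, and $S(\zeta_t\zeta_t^*)=\psi(t)-\log2$. Together with \eqref{mainterm}, this shows that the gain is $c_0+\kappa(\theta)/(2|K|)$ for every $x$.
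\end{proof}

\begin{ppsn}\label{sound}
Suppose that $\cH(w_{\cP,\theta})\ge c_{\cP,\theta}$ along a sequence $\theta\downarrow0$. Then there is a $\cP$-admissible sequence $a$ such that, for every $C\ge1$,
\[
\limsup I_\cP(a)\le\frac{C_0}{C}\log|G|+1+\log(1+C).
\]
\end{ppsn}
\begin{proof}
For each $\theta$ in the sequence, put $w=w_{\cP,\theta}$ and choose a flat density $\rho$ over a hyperfinite $\Gamma$-algebra $B$ with $\cG_w(\rho)\ge c_{\cP,\theta}-\theta^2$. Write $\rho^z=p_z\rho p_z$ and $\rho^\ell=p_\ell\rho p_\ell$. By flatness, $\tau(\rho^z)=1/|Z|$ and $\tau(\rho^\ell)=1/m_\ell$.

\smallskip\noindent\textbf{Step 1: Every estimate is asymptotically sharp.} Apply the first inequality of \eqref{brancheq} to $w^*\rho w$ with the subgroup $Z$, and then to the $z$-th piece with the subgroup $K_z$. Since $\Sigma$ is invariant under $\operatorname{Ad}U_\ell$, we get
\[
\Sigma(w^*\rho w)\le\sum_\ell\Sigma(\rho^\ell)+\sum_{\ell=(z,1)\text{ active}}\cG_{\exp(i\theta U_z)}(\rho^\ell).
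\]
Let $\Theta=c_0+\Sigma(\rho)-\sum_\ell\Sigma(\rho^\ell)$. This is the sum of the nonnegative gaps in the second inequality of \eqref{brancheq}, for $(\rho,Z)$ and for all the pairs $(\rho^z,K_z)$. Our choice of $\rho$ gives
\[
\Theta+\sum_{\ell=(z,1)\text{ active}}\Big(\frac{\gamma\theta}{m_\ell}-\cG_{\exp(i\theta U_z)}(\rho^\ell)\Big)\le\frac{\gamma\theta-\kappa(\theta)}{2|K|}+\theta^2 .
\]
The right side is $o(\theta)$ by \eqref{slope}. Each term on the left is nonnegative by Lemma \ref{weak}$(i)$. Hence all the gaps tend to zero, and for each active $\ell$ the densities $m_\ell\rho^\ell$ satisfy the hypothesis of Lemma \ref{weak}$(ii)$.

\smallskip\noindent\textbf{Step 2: Orthogonality.} Put $a=\cT_ZE\rho$. Lemma \ref{branch} for $(\rho,Z)$ gives $|Z|E\rho^z\approx a$ for every $z$. For $s\in\cF$, the same lemma for $(\rho^s,K_s)$ gives $E\rho^s\perp\alpha_sE\rho^s$. Thus $a$ is $\cP$-admissible.

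\smallskip\noindent\textbf{Step 3: Weak invariance.} Put $b=\cT_Ka$. Let $g\in G$ and $\ell=(\sigma+g,1)$. Lemma \ref{branch} for $(\rho^{\sigma+g},K)$, together with Step 2, gives $m_\ell E\rho^\ell\approx b$. By Lemma \ref{weak}$(ii)$,
\[
\limsup\ \tau\big((\alpha_gb-C\alpha_\sigma b)_+\big)=\limsup\ \tau\big((b-C\alpha_{\sigma+g}b)_+\big)\le C_0/C .
\]
Apply Lemma \ref{dominate} to $B\subset\ell^\infty(G)\otimes B$, with $m=|G|$, $x=(\alpha_gb)_{g\in G}$ and $y=\alpha_\sigma b$. Its left side is $S(\cT_Gb)-S(b)=I_\cP(a)$, and the claim follows.
\end{proof}

\subsection{Proof of the main theorem}

Given a constraint system, let $\cP=(G,K,\cF)$ be the pattern of Proposition \ref{cayley}. For $n,m\ge1$ put
\[
w_{n,m}=w_{\cP^n,\,\pi/2^m},\qquad c_{n,m}=c_{\cP^n,\,\pi/2^m}.
\]
Let $u_n$ be the Sylvester matrix of the same order as $w_{n,m}$, and let $v_{n,m}=w_{n,m}u_n$. The Sylvester pair $(u_n,v_{n,m})$ can be computed from the system and from $n,m$. So can $c_{n,m}$, to any precision, because $\kappa(\theta)$ is the maximum of an explicit periodic Lipschitz function.

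\begin{thm}\label{dichotomy}
\begin{enumerate}[$(i)$]
\item If the system has a finite-dimensional solution, then $H(R_{u_n}|R_{v_{n,m}})\ge c_{n,m}$ for all $n,m$.
\item If it has a solution in a $II_1$ factor $N_0$, then $H(R_{u_n}\otimes N_0^{\otimes n}|R_{v_{n,m}}\otimes N_0^{\otimes n})\ge c_{n,m}$ for all $n,m$.
\item If it has no solution in $R^\omega$, then $H(R_{u_n}|R_{v_{n,m}})<c_{n,m}$ for some $n,m$.
\end{enumerate}
\end{thm}
\begin{proof}
A solution in $N_0$ gives a tiling of $\cP^n$ in $N_0^{\otimes n}$. Parts $(i)$ and $(ii)$ thus follow from Propositions \ref{complete} and \ref{gain}.

In case $(iii)$, the pattern $\cP$ has no tiling in $R^\omega$. Let $\delta$ be as in Lemma \ref{gap}, and choose $n$ with
\[
n\delta>C_0\log|G|+1+\log(1+n).
\]
Suppose that $\cH(w_{n,m})\ge c_{n,m}$ for all $m$. Proposition \ref{sound} for $\cP^n$, with $C=n$, then gives a $\cP^n$-admissible sequence with $\limsup I_{\cP^n}(a)<n\delta$. This contradicts Lemma \ref{gap}. Now use Proposition \ref{gain}$(ii)$.
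\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmC}]
$(i)$ Suppose we can approximate the entropy of every Sylvester pair to within $C$. If $(u,v)$ is a Sylvester pair, so is $(u^{\otimes q},v^{\otimes q})$, and by Proposition \ref{gain} its entropy is $qH(R_u|R_v)$. We can therefore approximate $H(R_u|R_v)$ to any precision.

Given a Turing machine, compute the system of Theorem \ref{mip}$(i)$. Run the machine. In parallel, search over $n$, $m$ and the precision for a verification that $H(R_{u_n}|R_{v_{n,m}})<c_{n,m}$. By Theorem \ref{dichotomy}, the search succeeds if and only if the machine does not halt. Exactly one of the two processes stops, and this decides the halting problem.

$(ii)$ Take the system of Theorem \ref{mip}$(ii)$, with a solution in $N_0$. Choose $n,m$ as in Theorem \ref{dichotomy}$(iii)$, and put $N=N_0^{\otimes n}$. Then
\[
H(R_{u_n}|R_{v_{n,m}})<c_{n,m}\le H(R_{u_n}\otimes N|R_{v_{n,m}}\otimes N).\qedhere
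\]
\end{proof}

\section{Concluding remarks and open problems}\label{remarks}

The entropies $h$ and $H$ agree for one subfactor, and they agree for two subfactors with irreducible intersection. In general they are of different natures. By Theorem \ref{thmA}, $h$ is read from one element of one relative commutant, so it is $h$ that extends the Pimsner--Popa formula. By Theorem \ref{thmC}, $H$ also depends on which systems of projections can be realized in the ambient factor.

We have not treated the Sano--Watatani angle, which is also part of \cite[Open Problem 1]{BG}. Our construction leaves the following questions as well.

\smallskip\noindent\textbf{Open Problem 1:} Does Theorem \ref{thmC} hold for pairs of real Hadamard matrices? The small phases $e^{\pm i\theta}$ are essential in our proof.

\smallskip\noindent\textbf{Open Problem 2:} What is the least order in which the inequality of Theorem \ref{thmC}$(ii)$ occurs? The orders produced here are enormous.

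\section{Appendix}

We prove Proposition \ref{cayley}. For classical cliques, reductions to Cayley graphs by means of sets with distinct sums appear in \cite{CGV,GR}. In our setting a classical tiling is a translate of a classical solution. The point is to recover the translation from projections that need not commute.

\begin{proof}[\bf Proof of Proposition \ref{cayley}]
Replace each block by at least two copies, so that the blocks are indexed by $\Omega=\bbz_2^d$ with $d\ge9$. Copies inherit the conflicts. We also put copies of different elements of one original block in conflict, whenever they lie in different blocks. This does not affect solvability in $N$.

Let $G=\bbz_2^V$, with $V$ as its basis. Let $\pi:G\to\Omega$ be the linear map with $\pi(V_y)=\{y\}$, and let $K=\ker\pi$. Let $\cF$ consist of all nonzero elements of $G$, except the sums $v+v'$ where $v,v'$ lie in different blocks and are not in conflict. A solution $(f_v)$ gives a tiling: put $e_v=f_v$ for $v\in V$, and $e_g=0$ otherwise.

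Conversely, let $(e_g)$ be a tiling in $N$. We use the Hamming distance on $G$, and call points at distance one \emph{neighbours}. If $g\ne g'$ and $e_ge_{g'}\ne0$, then $g$ and $g'$ are at distance two. For $c\in G$ and $y\in\Omega$, define the projection
\[
Q_c^y=\sum\{e_g:\ \pi(g)=y,\ g\text{ is a neighbour of }c\}.
\]

\noindent\textbf{Step 1:} For distinct $y_1,y_2,y_3$ we have $\sum_cQ_c^{y_1}Q_c^{y_2}Q_c^{y_3}=1$.

Three distinct points have a common neighbour if and only if they are pairwise at distance two, and that neighbour is then unique. So the left side is the sum of $e_{g_1}e_{g_2}e_{g_3}$ over all such triples with $\pi(g_i)=y_i$. We may drop the distance conditions on $g_2$, since the added terms vanish. Summing over $g_2$ leaves $\sum e_{g_1}e_{g_3}$. The last distance condition can now be dropped too, and the sum is $1$.

\smallskip\noindent\textbf{Step 2:} If $y_1,\dots,y_4$ are distinct and have nonzero sum, then with $Q_i=Q_c^{y_i}$,
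\begin{equation}\label{insert}
Q_1Q_2Q_3Q_4=Q_1Q_2Q_4 .
\end{equation}

After a translation we may assume $c=0$, so that the neighbours of $c$ are the elements of $V$. Insert $1=\sum_{\pi(g)=y_3}e_g$ in the right side. It suffices to show that $e_{v_1}Q_2e_ge_{v_4}=0$ whenever $v_1\in V_{y_1}$, $v_4\in V_{y_4}$, $\pi(g)=y_3$ and $g\notin V$.

If this product is nonzero, then $g$ is at distance two from $v_4$ and from some $v_2\in V_{y_2}$. Hence $g=v_2+v_4+v$ with $v\in V\setminus\{v_2,v_4\}$. As $\pi(v)=y_2+y_3+y_4\ne y_1$, we have $v\ne v_1$. Thus $g$ is at distance four from $v_1$, and
\[
0=e_{v_1}e_g=\sum_{\pi(g')=y_2}e_{v_1}e_{g'}e_g .
\]
Only the midpoints of $v_1$ and $g$ can contribute to this sum. They are
\[
v_2,\quad v_4,\quad v,\quad v_1+v_2+v_4,\quad v_1+v_4+v,\quad v_1+v_2+v .
\]
The last three are mapped by $\pi$ to $y_1+y_2+y_4$, $y_1+y_2+y_3$ and $y_1+y_3+y_4$, none of which is $y_2$. So the sum equals $e_{v_1}Q_2e_g$. The product therefore vanishes, which proves \eqref{insert}.

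\smallskip\noindent\textbf{Step 3:} The element $T_c=Q_c^{y_1}Q_c^{y_2}Q_c^{y_3}$ is a projection that does not depend on the distinct indices $y_1,y_2,y_3$.

Write $T_{ijk}=Q_iQ_jQ_k$. By \eqref{insert}, $T_{123}Q_4=T_{124}$ and $T_{124}Q_3=T_{123}$. Hence $\|T_{123}Q_4\|_2=\|T_{123}\|_2$, which forces $T_{123}=T_{123}Q_4=T_{124}$. So the last index can be replaced by any point outside the affine span of the three. Taking adjoints, the same holds for the first index. It holds for the middle index because the adjoint form of \eqref{insert} gives $T_{134}=Q_1Q_2Q_3Q_4=T_{124}$.

Given two triples, choose three points of $\Omega$ that are linearly independent modulo their span. This is possible since $d\ge9$. Both triples can be changed into the new one by three such replacements. Thus $T_c$ is well defined. Reversing the triple shows that $T_c=T_c^*$. Choosing $y$ as the last index shows that $T_cQ_c^y=T_c$ for every $y$, and so $T_c^2=T_c$.

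By Step 1, the $T_c$ are mutually orthogonal with sum $1$. Moreover, $T_ce_g=0$ unless $g$ is a neighbour of $c$.

\smallskip\noindent\textbf{Step 4:} The elements $f_v=\sum_cT_ce_{c+v}T_c$ form a solution.

They are positive, and $\sum_{v\in V_y}f_v=\sum_cT_cQ_c^{y+\pi(c)}T_c=1$. Let $\{v,v'\}$ be a conflict. Fix $c$, and put $g=c+v$, $g'=c+v'$ and $c'=c+v+v'$. The only common neighbours of $c$ and $c'$ are $g$ and $g'$, and $\pi(g)\ne\pi(g')$. Hence
\[
0=T_cT_{c'}=\sum_{\pi(g'')=\pi(g)}T_ce_{g''}T_{c'}=T_ce_gT_{c'} .
\]
The only common neighbours of $g$ and $g'$ are $c$ and $c'$. Since $g+g'\in\cF$,
\[
0=T_ce_ge_{g'}=T_ce_g(T_c+T_{c'})e_{g'}=T_ce_gT_ce_{g'} .
\]
This gives $f_vf_{v'}=0$. Finally, let $\tilde v$ be a copy of $v$ in another block. Each of $v$ and $\tilde v$ is in conflict with all the remaining elements of the other's block. Therefore $f_v=f_vf_{\tilde v}=f_{\tilde v}$, and $f_v$ is a projection.
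\end{proof}

\end{document}
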